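\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\nnz}{\operatorname{nnz}}
\newcommand{\tO}{\tilde{O}}

\title{Counting Cycle Homomorphisms in Degenerate Graphs:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gishboliner, Levanzov, Shapira and Yuster proved that the homomorphisms from $C_{2k}$ or $C_{2k+1}$ to an $n$-vertex graph of bounded degeneracy can be counted in time $\tO(n^{c_k})$, where $c_k$ is the exponent of the Yuster--Zwick algorithm for detecting directed $k$-cycles, and combinatorially in time $\tO(n^{2-1/\lceil k/2\rceil})$. We give a short, self-contained proof. Expanding a power of the adjacency matrix turns the count into traces of products of exactly $k$ sparse matrices, and one estimate for sparse multiplication underlies both running times.

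The exponent $c_k$ is defined by a recursion. Its closed-form upper bounds come from a separate analysis by Dalirrooyfard, Vuong and Vassilevska Williams. We also give a one-page proof of these bounds, which treats odd and even $k$ together.
\end{abstract}

\section{Introduction}

A homomorphism from the cycle $C_\ell$ to a graph $G$ is a closed walk of length $\ell$ in $G$. Their number $\hom(C_\ell,G)$ therefore equals $\tr(A^\ell)$, where $A$ is the adjacency matrix of $G$. This paper concerns the time needed to compute this number when $\ell$ is fixed and $G$ has bounded degeneracy.

\subsection{Cycles in Sparse Graphs}

Alon, Yuster and Zwick \cite{AYZ} showed that a directed $k$-cycle in a digraph with $m$ edges can be detected combinatorially in time $O(m^{2-1/\lceil k/2\rceil})$. Yuster and Zwick \cite{YZ} gave an algorithm based on fast matrix multiplication, with running time $\tO(m^{c_k})$. They determined $c_k$ for $k\le5$ and conjectured its value for $k=6$ and for odd $k$. Dalirrooyfard, Vuong and Vassilevska Williams \cite{DVW} proved the conjectures and also bounded $c_k$ for all even $k$.

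\subsection{Homomorphisms in Degenerate Graphs}

A graph is \emph{$\kappa$-degenerate} if its vertices can be ordered so that each has at most $\kappa$ later neighbors. The use of this kind of sparsity for subgraph counting goes back to Chiba and Nishizeki \cite{CN}. For bounded $\kappa$, Bressan's algorithm \cite{Bressan} computes $\hom(C_\ell,G)$ in near-linear time when $\ell\le5$. Under a standard hardness assumption this is impossible for $\ell\ge6$ \cite{BGLSS,BPS}. Gishboliner, Levanzov, Shapira and Yuster \cite{GLSY} obtained subquadratic algorithms for every $\ell$, with the exponents of directed-cycle detection at half the length.

\subsection{Our Results}

We give a new proof of the main theorem of \cite{GLSY}. The definition of $c_k$ is the one used there, and is recalled in \eqref{eq:ck}.

\begin{theorem}[Main Result, \cite{GLSY}]\label{thm:main}
Fix $k\ge2$ and $\ell\in\{2k,2k+1\}$. Given an $n$-vertex graph $G$ of bounded degeneracy, one can compute $\hom(C_\ell,G)$
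\begin{enumerate}
\item[(i)] in time $\tO(n^{c_k})$;
\item[(ii)] in time $\tO(n^{2-1/\lceil k/2\rceil})$, by a combinatorial algorithm.
\end{enumerate}
\end{theorem}

The idea is to write $A=D+D^\top$, where $D$ has boundedly many ones in each row. A product $DD^\top$ may be dense, but every product of the form $(D^\top)^aD^b$ is sparse. We therefore expand $\tr(A^\ell)$ into words and cut each word at its occurrences of $DD^\top$. This leaves at most $k$ sparse factors, to which we apply the following statement.

\begin{theorem}\label{thm:trace}
Fix $k\ge2$. Given square integer matrices $X_0,\dots,X_{k-1}$ of the same order, with $m$ non-zero entries in total, one can compute $\tr(X_0\cdots X_{k-1})$
\begin{enumerate}
\item[(i)] in time $\tO(m^{c_k})$;
\item[(ii)] in time $\tO(m^{2-1/\lceil k/2\rceil})$, by a combinatorial algorithm.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} needs nothing further. To turn Part (i) into an explicit running time, however, \cite{GLSY} invokes the analysis of \cite{DVW}. We replace that step too, by deriving the following bounds from one elementary lemma about intervals. Here $\omega$ is the exponent of square matrix multiplication.

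\begin{theorem}[\cite{DVW}]\label{thm:exponent}
For $k\ge3$,
\[
c_k\le\frac{(k+1)\omega}{2\omega+k-1}\quad\text{if $k$ is odd},
\qquad
c_k\le\frac{k\omega-4/k}{2\omega+k-2-4/k}\quad\text{if $k$ is even}.
\]
\end{theorem}

\subsection{Related Work}

The proof in \cite{GLSY} passes from arbitrary acyclic orientations of $C_\ell$ to alternating ones through a theorem on directed subdivisions. That theorem rests on tensor products and the linear independence of homomorphism counts. Two separate algorithms then handle the alternating cycle, the combinatorial one using two path-counting routines and low/high signatures. Our proof needs neither the subdivision theorem nor these routines.

The closest later work is that of Paul-Pena and Seshadhri \cite{PS}. They develop a general notion of reducibility between patterns, with an associated colored and weighted graph. With it they reduce the orientations of $C_\ell$ to weighted colorful cycles of length at most $k$, and recover the running times of Theorem~\ref{thm:main}. The idea of such a direct reduction is theirs, extending the two-edge contraction in \cite{GLSY}, and Theorem~\ref{thm:trace} corresponds to their lemma on weighted cycles. In matrix form the reduction takes a few lines and needs no framework. It also always produces exactly $k$ factors, so shorter cycles need no separate treatment and the exponents for different lengths need not be compared.

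The degree classes and the dynamic program in Theorem~\ref{thm:trace}(i) are due to Yuster and Zwick \cite{YZ}, and were adapted to counting in \cite{GLSY}. We obtain Part (ii) in one paragraph from the same setup, by starting at the class of largest degree. The trade-off behind it is that of \cite{AYZ}, and starting walks at their largest degree is a familiar device \cite{CN,DKS}. In the proof of Theorem~\ref{thm:exponent}, the thresholds and the idea of anchoring the products at the largest degree should be credited to \cite{DVW}. Our contribution there is Lemma~\ref{lem:intervals}. We do not revisit the tightness results of \cite{DVW} or the converse reduction of \cite{GLSY}, which are separate statements.

\paragraph{Paper Overview:}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:reduction} deduces Theorem~\ref{thm:main} from Theorem~\ref{thm:trace}, whose Parts (ii) and (i) are proved in Sections~\ref{sec:comb} and~\ref{sec:mm}. Section~\ref{sec:exponent} proves Theorem~\ref{thm:exponent} and is not used by the earlier sections.

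\section{Preliminaries}\label{sec:prelim}

Implicit constants may depend on $k$ and on the degeneracy, $\tO$ hides polylogarithmic factors, and arithmetic operations have unit cost.

We store a matrix $X$ as the list of its $\nnz(X)$ non-zero entries. To compute $XY$, form all products $X(x,y)Y(y,z)$ of non-zero entries and add up those with the same $(x,z)$. The number of products is
\begin{equation}\label{eq:pi}
\pi=\sum_y \nnz(\text{column $y$ of $X$})\cdot\nnz(\text{row $y$ of $Y$}).
\end{equation}
Thus $\nnz(XY)\le\pi$, and with sorting the time is $\tO(\nnz(X)+\nnz(Y)+\pi)$.

Let $M(a,b,c)$ be the exponent of multiplying a dense $N^a\times N^b$ matrix by a dense $N^b\times N^c$ matrix. As in \cite{GLSY}, we treat this exponent as attained.\footnote{If it is read as an infimum, the bounds involving $c_k$ mean $O(n^{c_k+\varepsilon})$ for every $\varepsilon>0$, here and in \cite{GLSY} alike. After rounding $a,b,c$ up to multiples of a small constant, finitely many multiplication algorithms suffice.} The sizes of the input and output give the first inequality below, and cutting the matrices into square blocks gives the second:
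\begin{equation}\label{eq:M}
\max\{a+b,\,b+c,\,a+c\}\le M(a,b,c)\le a+b+c-(3-\omega)\min\{a,b,c\}.
\end{equation}

Let $d=(d_0,\dots,d_{k-1})\in[0,1]^k$, with indices taken modulo $k$. Put $P_{i,i+1}=1$, and for $j\ne i,i+1$ put
\begin{equation}\label{eq:P}
\begin{split}
P_{i,j}=\min\Big\{&P_{i,j-1}+d_{j-1},\quad P_{i+1,j}+d_{i+1},\\
&\min_r\max\{P_{i,r},\,P_{r,j},\,M(1-d_i,1-d_r,1-d_j)\}\Big\},
\end{split}
\end{equation}
where $r$ runs through $i+1,i+2,\dots,j-1$ in cyclic order. Finally,
\begin{equation}\label{eq:ck}
c_k=\max_{d\in[0,1]^k}\ \min_{i\ne j}\ \max\{P_{i,j},P_{j,i}\}.
\end{equation}

\section{Homomorphism Counts as Sparse Traces}\label{sec:reduction}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:trace}]
Let $G$ be $\kappa$-degenerate. Find a degeneracy ordering in linear time \cite{MB}, and let $D$ be the part of $A$ above the diagonal in this ordering. Then $A=D+D^\top$, and each row of $D^a$ has at most $\kappa^a$ non-zero entries. Call a matrix $(D^\top)^aD^b$ with $a,b\ge0$ and $a+b\le\ell$ a \emph{block}. By \eqref{eq:pi}, a block has at most $n\kappa^{a+b}=O(n)$ non-zero entries and can be computed in time $\tO(n)$.

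Expand $\hom(C_\ell,G)=\tr\big((D+D^\top)^\ell\big)$ into the traces of $2^\ell$ words in the letters $D$ and $D^\top$. Write a word around a circle, and cut it in the middle of each occurrence of $DD^\top$. The occurrences are disjoint, so there are at most $\lfloor\ell/2\rfloor=k$ cuts. No piece contains $DD^\top$, so every piece is a block. (A word without cuts is $D^\ell$ or $(D^\top)^\ell$, which is a single block.) Append identity matrices until there are exactly $k$ factors. Since the trace is invariant under cyclic shifts, the trace of the word is the trace of a product of $k$ matrices with $O(n)$ non-zero entries. Apply Theorem~\ref{thm:trace} to each word and add the results.
\end{proof}

\section{Computing the Trace: A Combinatorial Algorithm}\label{sec:comb}

Both parts of Theorem~\ref{thm:trace} use the following setup. Assume $m\ge1$ and let $N=2m$. The \emph{degree} of an index $v$ is the number of non-zero entries in row $v$ plus the number in column $v$, summed over $X_0,\dots,X_{k-1}$. The degrees sum to $N$. Discard the indices of degree $0$, and split the others into $O(\log N)$ classes by rounding their degrees down to powers of $2$.

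For a $k$-tuple $U_0,\dots,U_{k-1}$ of classes, let $Y_i$ be the submatrix of $X_i$ with rows $U_i$ and columns $U_{i+1}$. Then $\tr(X_0\cdots X_{k-1})$ is the sum of $\tr(Y_0\cdots Y_{k-1})$ over all $O(\log^kN)$ tuples, so it is enough to handle one tuple. Write the rounded degree of $U_i$ as $N^{d_i}$, with $d_i\in[0,1]$. Then
\[
|U_i|\le N^{1-d_i},\qquad\text{and all degrees in $U_i$ are below $2N^{d_i}$.}
\]
For $i\ne j$ let $B_{i,j}=Y_iY_{i+1}\cdots Y_{j-1}$, a $U_i\times U_j$ matrix. We have
\begin{equation}\label{eq:split}
\tr(Y_0\cdots Y_{k-1})=\sum_{x,y}B_{i,j}(x,y)\,B_{j,i}(y,x),
\end{equation}
and this sum can be evaluated by sorting the two lists. It therefore suffices to compute $B_{i,j}$ and $B_{j,i}$ for one pair $i\ne j$ of our choice.

\begin{lemma}\label{lem:extend}
Let $j\ne i,i+1$. One can compute $B_{i,j}$
\begin{enumerate}
\item[(a)] from $B_{i,j-1}$, in time $\tO\big(N+\min\{\nnz(B_{i,j-1})N^{d_{j-1}},\,N^{2-d_i}\}\big)$;
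\item[(b)] from $B_{i+1,j}$, in time $\tO\big(N+\min\{\nnz(B_{i+1,j})N^{d_{i+1}},\,N^{2-d_j}\}\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply \eqref{eq:pi} to $B_{i,j}=B_{i,j-1}Y_{j-1}$. Each row of $Y_{j-1}$ has at most $2N^{d_{j-1}}$ non-zero entries, so $\pi\le2N^{d_{j-1}}\nnz(B_{i,j-1})$. Each column of $B_{i,j-1}$ has at most $N^{1-d_i}$ entries, so $\pi\le N^{1-d_i}\nnz(Y_{j-1})\le N^{2-d_i}$. Reading the two factors also fits within the stated time. Part (b) is the transposed statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}, Part (ii)]
Let $h=\lceil k/2\rceil$, and shift the indices cyclically so that $d_0$ is the largest $d_i$. Build $B_{0,h}$ from $Y_0$ using Lemma~\ref{lem:extend}(a), and $B_{h,0}$ from $Y_{k-1}$ using Lemma~\ref{lem:extend}(b). Each takes at most $h-1$ steps, and a step multiplies the number of non-zero entries by at most $2N^{d_0}$. So the time is $\tO(N^{1+(h-1)d_0})$. Every step keeps $U_0$ as the fixed end, so the time is also $\tO(N^{2-d_0})$. The first exponent is at most $2-1/h$ when $d_0\le1/h$, and the second is when $d_0\ge1/h$.
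\end{proof}

\section{Computing the Trace: Fast Matrix Multiplication}\label{sec:mm}

\begin{proof}[Proof of Theorem~\ref{thm:trace}, Part (i)]
Keep the setup of Section~\ref{sec:comb}. We show by induction on the number of factors that $B_{i,j}$ can be computed in time $\tO(N^{P_{i,j}})$, which then also bounds $\nnz(B_{i,j})$. This is clear for $B_{i,i+1}=Y_i$. Otherwise, use an option that attains the minimum in \eqref{eq:P}. Since every $P_{i,j}$ is at least $1$, the first two options are realized by Lemma~\ref{lem:extend}(a) and (b). For the third, compute $B_{i,r}$ and $B_{r,j}$, write them as dense matrices, multiply them, and list the non-zero entries of the product. By the first inequality in \eqref{eq:M}, the last three operations take time $\tO(N^{M(1-d_i,1-d_r,1-d_j)})$. This completes the induction.

The recursion \eqref{eq:P} has constant size, so we can solve it first. By \eqref{eq:ck}, some pair $i\ne j$ has $P_{i,j},P_{j,i}\le c_k$. Use this pair in \eqref{eq:split}.
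\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Bounding the Exponent}\label{sec:exponent}

Given non-negative weights $w_1,w_2,\dots$, write $w(I)$ for the total weight of a set $I$ of indices. Call an interval of indices \emph{heavy} if its weight exceeds $1$, and \emph{light} otherwise. We write $(a,b)=\{a+1,\dots,b-1\}$.

\begin{lemma}\label{lem:intervals}
Let $1\le p\le q\le p+1$ be integers, let $\sigma=1/p+1/q$, and let $w_1,\dots,w_{p+q}\ge0$. There is a non-empty set $S\subseteq\{1,\dots,p+q\}$ that meets every heavy interval and satisfies $w_i+w_j\ge\sigma$ for any two consecutive members $i<j$ of $S$.
\end{lemma}

\begin{proof}
Call $i$ \emph{high} if $w_i\ge\sigma/2$, and \emph{low} otherwise. As $\sigma/2\le1/p$, a heavy interval of low indices has at least $p+1$ elements. If there is no such interval, let $S$ be the set of high indices, or any singleton if that set is empty. Otherwise fix such an interval $W_0$. At most $p$ indices lie outside it.

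Put $w_0=w_{p+q+1}=\infty$. We grow a window $W=(a,b)$, starting from $W_0$. Call $x\in W$ a \emph{center} if $(a,x)$ and $(x,b)$ are both light. Since $W_0$ is heavy, every center lies in $W_0$ and is low. As $W$ grows, the set of centers can only shrink. While $W$ has a center, let $y\in\{a,b\}$ have the smaller weight and do the following.
\begin{itemize}
\item If $w_x+w_y\ge\sigma$ for some center $x$, stop.
\item Otherwise, add $y$ to $W$. (In this case $w_y$ is finite.)
\end{itemize}
If we stop by the first rule, let $S$ consist of $x$ and the high indices in $\{1,\dots,p+q\}\setminus W$. We have $w_a,w_b\ge\sigma-w_x>\sigma/2$, so each of $a,b$ lies in $S\cup\{0,p+q+1\}$, and consecutive members of $S$ have weight sum at least $\sigma$. An interval missing $S$ lies in $(a,x)$, lies in $(x,b)$, or consists of at most $p$ low indices outside $W$. In each case it is light, so $S$ is as required.

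Suppose instead that we reach a window $W^*$ with no center. The last element of its shortest heavy prefix is not a center, so the rest of $W^*$ is heavy too. Hence $w(W^*)>2$. Moreover, one of these two intervals has at most $p$ elements, so some index of weight greater than $1/p$ was added during the process. We obtain a contradiction from two observations.

\emph{Adding a high index destroys a center.} By symmetry, let the added index be $a$, and let $x$ be the largest center. The interval $\{a+1,\dots,x\}$ is heavy, since otherwise $x+1$ would lie in $W$ and be a center. As $w_a>w_x$, the interval $\{a,\dots,x-1\}$ is heavy as well, so $x$ stops being a center. Pair $a$ with $x$. The resulting pairs are disjoint, cover all high indices of $W^*$, and each have weight less than $\sigma$.

\emph{Some index $z\in W_0$ with $w_z<1/q$ is never paired.} Consider the window $W=(a,b)$ just before the first index $y$ with $w_y>1/p$ is added. All weights in $W$ are at most $1/p$, and $|W|\ge p+1$. So the $2p+2-|W|$ indices $x$ with $b-p-1\le x\le a+p+1$ are all centers, and none has been paired yet. At most $p+q-|W|\le2p+1-|W|$ additions remain, counting that of $y$. Hence one of these centers, $z$, is never paired, and $w_z<\sigma-w_y<1/q$.

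The set $W^*\setminus\{z\}$ thus splits into pairs of weight less than $\sigma$ and single low indices. Therefore
\[
w(W^*)<\frac1q+(p+q-1)\frac{\sigma}{2}=2,
\]
where the equality holds both for $q=p$ and for $q=p+1$. This is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
Let $p=\lfloor(k-1)/2\rfloor$ and $q=\lceil(k-1)/2\rceil$, and define $T>0$ by
\begin{equation}\label{eq:T}
1+T=\omega-(\omega-1)\frac Tp-\frac Tq .
\end{equation}
Solving gives $1+T=\omega(p+1)/(\omega+p)$ for $k=2p+1$, and $1+T=(\omega q^2-1)/(\omega q+q^2-q-1)$ for $k=2q$. These are the two bounds in the theorem, so we must show that $c_k\le1+T$.

Fix $d\in[0,1]^k$, shifted cyclically so that $d_0$ is largest. Repeated use of the first option in \eqref{eq:P} gives
\begin{equation}\label{eq:arc}
P_{i,j}\le1+d_{i+1}+\dots+d_{j-1}.
\end{equation}
If $d_0\le T/p$, then $P_{0,p+1}$ and $P_{p+1,0}$ are at most $1+T$, because the corresponding sums have $p$ and $q-1\le p$ terms.

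Suppose that $d_0>T/p$. Apply Lemma~\ref{lem:intervals} to the weights $w_i=d_i/T$, $1\le i\le k-1$, and write $S=\{i_1<\dots<i_t\}$. Every interval missing $S$ is light, so by \eqref{eq:arc} the numbers $P_{0,i_1},P_{i_1,i_2},\dots,P_{i_{t-1},i_t},P_{i_t,0}$ are all at most $1+T$. For consecutive members $i<j$ of $S$ we have $d_i+d_j\ge T/p+T/q$. Since $d_0$ is largest and $\omega\ge2$, \eqref{eq:M} and \eqref{eq:T} give
\[
M(1-d_0,1-d_i,1-d_j)\le\omega-(\omega-2)d_0-(d_i+d_j)\le\omega-(\omega-1)\frac Tp-\frac Tq=1+T.
\]
By the third option in \eqref{eq:P}, $P_{0,i}\le1+T$ therefore implies $P_{0,j}\le1+T$. Induction along $S$ yields $P_{0,i_t}\le1+T$. As $P_{i_t,0}\le1+T$ too, the theorem follows from \eqref{eq:ck}.
\end{proof}

\end{document}
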